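\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Explicit pre-modular forms]{The generalized Lam\'e equation: Explicit pre-modular forms and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kuo and Lin proved that the completely reducible monodromy of
\[y''=\Big[\sum_{k=0}^3n_k(n_k+1)\wp(z+\tfrac{\omega_k}{2}|\tau)+B\Big]y,\qquad n_k\in\Z_{\ge0},\]
is characterized by the zeros of a pre-modular form $Z^{\bn}_{r,s}(\tau)$, and asked for its explicit expression. For every $\bn$ we write this form as a block Hankel determinant and as a quotient of theta series. We show that it also characterizes the monodromy which is not completely reducible, and we find its leading term at every cusp. As applications, we count the equations with finite monodromy of any given order, which extends the Dahmen--Beukers formula to all $\bn$. We also prove that the associated mean field equation has at most $g$ even solutions, where $g$ is the genus of the spectral curve, and give their exact number for almost every $\tau$.
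\end{abstract}
\maketitle

\section{Introduction}

For $\tau$ in the upper half plane $\HH$, let $\Lambda_\tau=\Z+\Z\tau$, $E_\tau=\C/\Lambda_\tau$ and $(\omega_0,\dots,\omega_3)=(0,1,\tau,1+\tau)$. We write $p_k=\omega_k/2=r_k+s_k\tau$ with $r_k,s_k\in\{0,\frac12\}$, and $q^x=e^{2\pi i\tau x}$. Besides the Weierstrass function $\wp$ and its values $e_k=\wp(p_k)$, we use the odd theta function
\[\theta(z)=\sum_{x\in\frac12+\Z}q^{x^2/2}e^{2\pi ix(z-\frac12)},\]
for which $\theta(z+1)=-\theta(z)$ and $\theta(z+\tau)=-e^{-\pi i\tau-2\pi iz}\theta(z)$. Given $(r,s)\in\C^2$, we always put
\[\alpha=r+s\tau,\qquad Z_{r,s}(\tau)=\frac{\theta'(\alpha)}{\theta(\alpha)}+2\pi is.\]

Let $0\ne\bn=(n_0,n_1,n_2,n_3)\in\Z_{\geq0}^4$ and $w=\frac12\sum n_k(n_k+1)$. The subject of this paper is the generalized Lam\'e equation H$(\bn,B,\tau)$:
\begin{equation}\label{H}
y''(z)=\Big[\sum_{k=0}^3n_k(n_k+1)\wp(z+p_k)+B\Big]y(z).
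\end{equation}
Its solutions are meromorphic in $\C$, and one of two cases occurs (see \cite{CKL2}).
\begin{itemize}
\item[(a)] Completely reducible. For some $(r,s)\notin\frac12\Z^2$ there is a solution $y\neq0$ with
\begin{equation}\label{mult}
y(z+1)=e^{-2\pi is}y(z),\qquad y(z+\tau)=e^{2\pi ir}y(z).
\end{equation}
The \emph{monodromy data} is $\pm(r,s)$ modulo $\Z^2$.
\item[(b)] Not completely reducible. There is a basis $y,\tilde y$ of solutions such that $y$ satisfies \eqref{mult} with $(r,s)=(r_k,s_k)$ for some $k$, and
\begin{equation}\label{uni}
\begin{aligned}
\tilde y(z+1)&=e^{-2\pi is}\big(\tilde y(z)-Yy(z)\big),\\
\tilde y(z+\tau)&=e^{2\pi ir}\big(\tilde y(z)+Xy(z)\big)
\end{aligned}
\end{equation}
for some $(X,Y)\neq(0,0)$. The \emph{monodromy data} is $(k,\mathcal C)$, where $\mathcal C=-X/Y\in\C\cup\{\infty\}$.
\end{itemize}

Case (a) is governed by the following result, which was first obtained for the Lam\'e equation $\bn=(n,0,0,0)$ by Lin and Wang \cite{LW}.

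\begin{theoremA}[{\cite[Theorems 1.1 and 2.4]{CKL2}}]
There is a monic polynomial $W_{\bn}$ of degree $w$ with coefficients in $\mathbb Q[e_1,e_2,e_3,\wp(\alpha),\wp'(\alpha)]$, having $w$ distinct roots for each $\tau$ and generic $\alpha$, such that $Z^{\bn}_{r,s}(\tau):=W_{\bn}(Z_{r,s}(\tau))$ has the following properties. It is a modular form of weight $w$ for $\Gamma(N)$ when $(r,s)$ has even order $N\ge4$ modulo $\Z^2$. If $(r,s)\notin\frac12\Z^2$ and $\alpha\notin\Lambda_\tau$, it vanishes at $\tau$ if and only if some H$(\bn,B,\tau)$ has monodromy data $(r,s)$.
\end{theoremA}

(In \cite{CKL2} one first translates $z$ by a half period so that $n_0\geq1$. This affects none of the formulas below.)

Later, Chen and Lin \cite{CL1} proved that the zeros in $\tau$ are simple and treated the points $\alpha\in\Lambda_\tau$. Chou, Wang and Wu \cite{CWW} constructed pre-modular forms for arbitrary singular points. For the Lam\'e equation, the vanishing orders at the cusp were found in \cite{CKL3} by means of Painlev\'e VI. The explicit expression of $Z^{\bn}_{r,s}$ is posed as a question in both \cite{CKL2} and \cite{CL1}, where it is listed only for a few $\bn$ with $w\le10$. Our first purpose is to answer this question and to include Case (b).

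The formula is built from the function
\begin{equation}\label{Phi}
\Phi(z)=e^{-2\pi isz}\frac{\theta'(0)\theta(\alpha-z)}{\theta(z)\theta(\alpha)}=\frac1z-Z_{r,s}(\tau)+O(z),
\end{equation}
which satisfies \eqref{mult}. Let $\Phi_{kl}^{(j)}=\Phi^{(j)}(p_k-p_l)$ for $k\ne l$, and let $\Phi^{(j)}_{kk}$ be the $j$-th derivative of $\Phi(z)-1/z$ at $0$. With $I_k=\{n_k-1,n_k-3,\dots\}\cap\Z_{\ge0}$, define
\[M=\big(\Phi_{kl}^{(j+j')}\big)_{(k,j),(l,j')},\qquad \kappa=\prod_{k=0}^3\det\Big(\frac1{j+j'+1}\Big)_{j,j'\in I_k}>0,\]
where $M$ is indexed by the pairs $(k,j)$ with $j\in I_k$, and empty determinants equal $1$.

We also need four integers $\bm=(m_0,\dots,m_3)$. Put $\mu_k=(-1)^{n_k}(n_k+\frac12)$ and
\[m_0=\tfrac12|\mu_0+\mu_1+\mu_2+\mu_3|,\qquad m_j=\tfrac12|\mu_0+\mu_j-\mu_k-\mu_l|\]
for $\{j,k,l\}=\{1,2,3\}$. Since $\mu_k\in\frac12+2\Z$, we have
\begin{equation}\label{m}
m_0+1\equiv m_1\equiv m_2\equiv m_3\pmod 2,\qquad \sum m_k^2=\sum\mu_k^2=2w+1.
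\end{equation}
Define $g$ by $\sum m_k=2g+1$. It is the arithmetic genus of the spectral curve \cite{GW,Ta}, although we shall not use this. For the Lam\'e equation $g=n$.

\begin{theorem}\label{thm1}
For every $\bn$ the following hold.
\begin{enumerate}
\item[(a)] $Z^{\bn}_{r,s}(\tau)=(-1)^w\kappa^{-1}\det M$.
\item[(b)] $T(r,s;\tau):=\theta(\alpha)Z^{\bn}_{r,s}(\tau)$ is holomorphic on $\C^2\times\HH$. For $(r,s)\notin\frac12\Z^2$, it vanishes if and only if some H$(\bn,B,\tau)$ has monodromy data $(r,s)$, and then $B$ is unique.
\item[(c)] For every $\tau$ and $k$,
\[T(r_k+X,s_k+Y;\tau)=C_k(X,Y;\tau)+O\big((|X|+|Y|)^{m_k+1}\big),\]
where $C_k(\cdot,\cdot;\tau)$ is a nonzero homogeneous polynomial of degree $m_k$. For $(X,Y)\ne(0,0)$, some H$(\bn,B,\tau)$ has monodromy data $(k,-X/Y)$ if and only if $C_k(X,Y;\tau)=0$.
\end{enumerate}
\end{theorem}

Writing $Z=Z_{r,s}$ and $\wp=\wp(\alpha)$, we recover for instance the known expressions
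\begin{align*}
Z^{(2,0,0,0)}_{r,s}&=-3\Phi^{(2)}_{00}=Z^3-3\wp Z-\wp',\\
Z^{(1,1,0,0)}_{r,s}&=Z^2-\Phi(\tfrac12)\Phi(-\tfrac12)=Z^2-\wp+e_1.
\end{align*}

The second formula is suited to the cusps. For a polynomial $R$ let
\[\Theta_{r,s}[R]=\sum_{x\in s+\frac12+\Z}R(x)\,q^{x^2/2}e^{2\pi ix(r-\frac12)},\]
and define
\begin{gather*}
G_j(x)=\prod_{x_0\in\frac j2+\Z,\ |x_0|<\frac j2}(x-x_0)^{\frac j2-|x_0|},\\
P_{\bm}=G_{m_0+m_1}G_{|m_0-m_1|}G_{m_2+m_3}G_{|m_2-m_3|}.
\end{gather*}

\begin{theorem}\label{thm2}
For every $\bn$ the following hold.
\begin{enumerate}
\item[(a)] There is a monic polynomial $\mathcal P(x)$ of degree $w$, whose coefficients are independent of $(r,s)$ and holomorphic in $q^{1/2}$ on the unit disc, such that
\[Z^{\bn}_{r,s}(\tau)=(2\pi i)^w\,\Theta_{r,s}[\mathcal P]/\Theta_{r,s}[1],\qquad \mathcal P|_{q=0}=P_{\bm}.\]
Among monic polynomials of degree $w$ with such coefficients, $\mathcal P$ is the only one for which $\Theta_{r,s}[\mathcal P]$ vanishes to order at least $m_k$ at $(r_k,s_k)$ for all $k$ and $\tau$.
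\item[(b)] $Z^{\bn}_{r,s}\equiv Z^{\bn'}_{r,s}$ for all $(r,s)$ if and only if $\bn$ and $\bn'$ have the same $\bm$.
\item[(c)] Let $r\in\R$ and $\im\tau\to\infty$. If $0<s<1$, then $Z^{\bn}_{r,s}(\tau)\to(2\pi i)^wP_{\bm}(s-\frac12)$, which is nonzero for $s\neq\frac12$. If $r\notin\frac12\Z$, then with $\ell=m_0+m_1$ and $\ell'=m_2+m_3$,
\begin{align*}
Z^{\bn}_{r,0}(\tau)&=K\sin^{m_0-1}(\pi r)\cos^{m_1}(\pi r)\,q^{(\ell^2-1)/8}\big(1+O(q^{1/2})\big),\\
Z^{\bn}_{r,\frac12}(\tau)&=K'\sin^{m_2}(\pi r)\cos^{m_3}(\pi r)\,q^{\ell'^2/8}\big(1+O(q^{1/2})\big).
\end{align*}
The constants $K=(2\pi i)^w(-i)^{m_1}2^{\ell-1}P_{\bm}(\frac\ell2)$ and $K'=(2\pi i)^w(-i)^{m_3}2^{\ell'}P_{\bm}(\frac{\ell'}2)$ are nonzero.
\end{enumerate}
\end{theorem}

The other cusps reduce to this one by \eqref{mod} below. Both $(2j,0,0,0)$ and $(j-1,j,j,j)$ give $\bm=(j+1,j,j,j)$, and both $(2j+1,0,0,0)$ and $(j+1,j,j,j)$ give $\bm=(j,j+1,j+1,j+1)$. So (b) contains the identities suggested in \cite[Remark 3.4]{CKL2} on the basis of Takemura's isomonodromy theorem \cite{Ta}.

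Several ingredients have predecessors. Expanding solutions in derivatives of $\Phi$ goes back to Hermite, and for $n_k\le1$ the determinant is Krichever's equation of a Calogero--Moser spectral curve \cite{Kr}. D'Hoker and Phong \cite{DP} wrote such curves as theta series with a polynomial inserted. The integers $m_k$ are the dimensions of the classical spaces of Heun polynomials (cf.\ \cite{Ta}). They also appear in the theory of exceptional covers of Treibich and Verdier \cite{TV}, and the uniqueness in Theorem \ref{thm2}(a) is an analytic counterpart of the rigidity of those covers.

Our first application concerns finite monodromy. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma(2)$, a rescaling of $z$ carries H$(\bn,B,\tau)$ to H$(\bn,(c\tau+d)^2B,\gamma\tau)$. Let $\mathcal L_{\bn}(N)$ be the number of $\Gamma(2)$-orbits of pairs $(\tau,B)$ for which the monodromy group of \eqref{H} has order $N$. Let $\Psi(N)=N^2\prod_{p|N}(1-p^{-2})$, and let $\phi$ be Euler's function, with $\phi(N/2)=0$ for odd $N$.

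\begin{theorem}\label{thm3}
For every $\bn$ and $N\ge3$,
\begin{align*}
\mathcal L_{\bn}(N)=\frac{w\Psi(N)}4&-\frac{\phi(N)}8\sum_{j=1}^3\big((m_0+m_j)^2-1\big)\\
&-\frac{\phi(N/2)}4\sum_{1\le j<k\le3}(m_j+m_k)^2.
\end{align*}
The number of orbits whose projective monodromy group has order $N\ge2$ is $w\Psi(N)-\big(w+g(g+1)\big)\phi(N)$.
\end{theorem}

For the Lam\'e equation these are the $\Gamma(2)$ versions of the Dahmen--Beukers formula, proved in \cite{CKL3}, and of Dahmen's formula \cite{Da}. Our proof uses neither Painlev\'e VI nor dessins d'enfants.

Our second application concerns the mean field equation
\begin{equation}\label{mfe}
\Delta u+e^u=8\pi\sum_{k=0}^3n_k\delta_{p_k}\quad\text{on }E_\tau.
\end{equation}
By \cite[Theorem 1.3]{CKL2}, it has an even solution exactly when $Z^{\bn}_{r,s}(\tau)=0$ for some $(r,s)\in\R^2\setminus\frac12\Z^2$. We can count these solutions. The polynomial $C_0C_1C_2C_3$ has $2g+1$ roots $\mathcal C=-X/Y$, counted with multiplicity. Let $\nu_-(\tau)$ be the number of roots with $\im\mathcal C<0$, and $\nu_0(\tau)$ the number in $\R\cup\{\infty\}$.

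\begin{theorem}\label{thm4}
For every $\bn$ and $\tau$, the number $\nu(\tau)$ of even solutions of \eqref{mfe} satisfies
\[g-\nu_-(\tau)-\nu_0(\tau)\le\nu(\tau)\le g-\nu_-(\tau)\le g.\]
For almost every $\tau$ we have $\nu_0(\tau)=0$, and so $\nu(\tau)=g-\nu_-(\tau)$.
\end{theorem}

For the Lam\'e case, the bound $\nu\le n$ was recently proved by Chen and Lin \cite{CL2}, who also announced a sequel on four sources. The strategy in Section \ref{s5} is theirs: an inequality obtained from finite-part integrals, followed by a degree count. Here the count is applied to $T$, and Theorem \ref{thm1}(c) supplies the local degrees. We do not determine $\nu(\tau)$ when $\nu_0(\tau)>0$, nor whether the bound $g$ is always attained.

Theorems \ref{thm1}--\ref{thm4} are proved in Sections \ref{s2}--\ref{s5}, in this order.

\section{The determinant formula}\label{s2}

Write \eqref{H} as $Ly=By$. Let $\check y(z)=y(-z)$ and $W(f,h)=fh'-f'h$, and let $\chi$ be the character of $\Lambda_\tau$ with $\chi(1)=e^{-2\pi is}$ and $\chi(\tau)=e^{2\pi ir}$. In the coordinate $t=z-p$ at a point $p\in p_k+\Lambda_\tau$, let $\mathcal A_k$ be the space of germs
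\[y=y^-+y^+,\qquad y^-=t^{-n_k}a(t^2),\quad y^+=t^{n_k+1}b(t^2),\]
with $a,b$ holomorphic at $0$. The following facts are read off from the series.

(i) A meromorphic germ lies in $\mathcal A_k$ if and only if its principal part is a combination of $t^{-j-1}$, $j\in I_k$, and its coefficients of $t^j$, $j\in I_k$, vanish.

(ii) A product of two elements of $\mathcal A_k$ has no residue.

(iii) The potential is $n_k(n_k+1)t^{-2}$ plus an even holomorphic germ. Hence $L\mathcal A_k\subset\mathcal A_k$, and by Frobenius' method all local solutions of \eqref{H} lie in $\mathcal A_k$.

(iv) $W(y^-,y^+)=(2n_k+1)a(0)b(0)+O(t)$.

Call a meromorphic function on $\C$ \emph{admissible} if its poles lie in $\frac12\Lambda_\tau$ and its germs on $p_k+\Lambda_\tau$ lie in $\mathcal A_k$ for all $k$. Let $V=V(r,s;\tau)$ be the space of admissible functions satisfying \eqref{mult}. It is invariant under $L$. For $y\in V$,
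\begin{equation}\label{refl}
\check y(p_k+t)=\chi(\omega_k)^{-1}y(p_k-t)=(-1)^{n_k}\chi(\omega_k)^{-1}(y^--y^+).
\end{equation}

\begin{lemma}\label{lemV}
\begin{enumerate}
\item[(a)] Let $(r,s)\notin\frac12\Z^2$. Every $0\ne y\in V$ has $a(0)b(0)\ne0$ at each $p_k$, and $\dim V\le1$. Moreover $V\ne0$ if and only if some H$(\bn,B,\tau)$ has monodromy data $(r,s)$, and then $B$ is unique.
\item[(b)] Let $(r,s)=(r_k,s_k)$. Then $\dim V=m_k$, and the elements of $V$ are all even or all odd.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functions $y$ and $\check y$ have characters $\chi\ne\chi^{-1}$, so $W(y,\check y)$ is a nonzero elliptic function. By \eqref{refl} and (iv) it has no poles. It is therefore a nonzero constant, and $a(0)b(0)\ne0$. Thus the functional $y\mapsto a(0)$ at $p_0$ is injective on $V$, and $\dim V\le1$. If $V\ne0$, then $L$ acts on it by a scalar $B$. Conversely, a solution of \eqref{H} satisfying \eqref{mult} lies in $V$ by (iii).

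(b) Here $V=V_{1}\oplus V_{-1}$, where $\check y=\varepsilon y$ on $V_\varepsilon$. By \eqref{refl}, an element of $V_\varepsilon$ has parity $\varepsilon\chi(\omega_l)$ at $p_l$. Choose $\beta_l\in\{-n_l,n_l+1\}$ with $(-1)^{\beta_l}=\varepsilon\chi(\omega_l)$. Then $\sum\beta_l$ is even and
\[V_\varepsilon=\Big\{Q(\wp)\prod_{l=1}^3(\wp-e_l)^{\beta_l/2}\ :\ Q\in\C[x],\ \deg Q\le-\tfrac12\sum_{l=0}^3\beta_l\Big\}.\]
Since $\frac12-\beta_l=(-1)^{\beta_l}\mu_l$, the dimension of $V_\varepsilon$ is the positive part of $\frac\varepsilon2\sum_l\chi(\omega_l)\mu_l$. The absolute value of this number is $m_k$.
\end{proof}

Put $D^{\bn}_{r,s}(\tau)=(-1)^w\kappa^{-1}\det M$. Until Theorem \ref{thm1}(a) is proved, $T$ denotes $\theta(\alpha)D^{\bn}_{r,s}(\tau)$. We use repeatedly that $\sum_k\sum_{j\in I_k}(2j+1)=w$.

For $\alpha\notin\Lambda_\tau$, the function $\Phi$ is determined by $\Lambda_\tau$, $\chi$ and its principal part $1/z$. Replacing $p_k$ by a lattice translate conjugates $M$ by a diagonal matrix. Hence $D^{\bn}_{r,s}$ is $\Z^2$-periodic in $(r,s)$, and integer shifts of $(r,s)$ multiply $T$ by the same nonvanishing factors as $\theta(\alpha)$. Rescaling $z$ by $c\tau+d$ multiplies $\Phi^{(j)}_{kl}$ by $(c\tau+d)^{j+1}$. So for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\Z)$,
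\begin{equation}\label{mod}
D^{\gamma\bn}_{ar-bs,\,ds-cr}(\gamma\tau)=(c\tau+d)^wD^{\bn}_{r,s}(\tau).
\end{equation}
Here $\gamma\bn$ is obtained by permuting $n_1,n_2,n_3$ as $\gamma$ permutes the half periods. The integers $m_1,m_2,m_3$ undergo the same permutation.

\begin{lemma}\label{lemdeg}
For fixed $\tau$ and $\alpha\notin\Lambda_\tau$, $D^{\bn}_{\alpha-s\tau,s}(\tau)$ is a polynomial in $s$ with leading term $(2\pi is)^w$.
\end{lemma}

\begin{proof}
By \eqref{Phi}, $\Phi$ now depends on $s$ only through $e^{-2\pi isz}$. Remove the factors $e^{-2\pi is(p_k-p_l)}$ from $M$ by a diagonal conjugation. An entry with $k\neq l$ becomes a polynomial of degree at most $j+j'$. An entry with $k=l$ is a polynomial with leading term $(-2\pi is)^{j+j'+1}/(j+j'+1)$. So $\det M$ has leading term $\kappa(-2\pi is)^w$.
\end{proof}

To include the lattice points, we border $M$. Let $U=\{(r,s,\tau):\alpha\notin\Lambda_\tau\setminus\{0\}\}$. Any point can be moved into $U$ by an integer shift of $(r,s)$. Put $E(z)=e^{-2\pi isz}$. By \eqref{Phi}, $\tilde\Phi=\Phi+E/\alpha$ depends holomorphically on $(r,s,\tau)\in U$ and has principal part $1/z$ at $0$. Form $\tilde M$ from $\tilde\Phi$ as $M$ was formed from $\Phi$, and let
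\[\mathcal M=\begin{pmatrix}\tilde M&v\\ \hat v^{\,T}&\alpha\end{pmatrix},\qquad v_{k,j}=E^{(j)}(p_k),\quad \hat v_{k,j}=E^{(j)}(-p_k).\]
We label the last row and column by $*$.

\begin{lemma}\label{lemM}
On $U$, the function $T$ equals $\det\mathcal M$ times a nonvanishing holomorphic function. The map
\[c\mapsto y_c(z)=\sum_{l,j}c_{l,j}\tilde\Phi^{(j)}(z-p_l)+c_*E(z)\]
is an isomorphism from $\ker\mathcal M$ onto $V$.
\end{lemma}

\begin{proof}
Since $\tilde M=M+v\hat v^{\,T}/\alpha$, we have $\det\mathcal M=\alpha\det M$. This gives the first assertion.

For $\alpha\ne0$ we have $y_c=\sum c_{l,j}\Phi^{(j)}(z-p_l)+\alpha^{-1}(\mathcal Mc)_*E$. Hence, on all of $U$, $y_c(z+1)=\chi(1)y_c(z)$ and
\begin{equation}\label{def1}
y_c(z+\tau)-\chi(\tau)y_c(z)=(\mathcal Mc)_*\frac{1-e^{2\pi i\alpha}}{\alpha}E(z+\tau).
\end{equation}
The fraction does not vanish on $U$. The principal parts of $y_c$ are of the kind allowed by (i), and
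\begin{equation}\label{def2}
j!\cdot\big(\text{coefficient of $t^j$ in }y_c(p_k+t)\big)=(\mathcal Mc)_{k,j},\qquad j\in I_k.
\end{equation}
So $y_c\in V$ if and only if $\mathcal Mc=0$, and $c\mapsto y_c$ is clearly injective. Surjectivity follows from a stronger statement:

$(\dagger)$ If $h$ has poles only in $\frac12\Lambda_\tau$, has allowed principal parts at the $p_k$, and satisfies $h(z+1)=\chi(1)h(z)$ and $h(z+\tau)-\chi(\tau)h(z)\in\C E$, then $h=y_c$ for some $c$.

Indeed, after subtracting some $y_c$ we may assume that $h$ is entire. Write $h/E=\sum h_je^{2\pi ijz}$. Then $h_j(q^j-e^{2\pi i\alpha})=0$ for $j\ne0$. On $U$ this forces $h\in\C E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(a),(b)]
Lemmas \ref{lemV}(a) and \ref{lemM} give (b) for $T=\theta(\alpha)D^{\bn}_{r,s}$. Fix $\tau$ and a generic $\alpha\notin\frac12\Lambda_\tau$. By Lemma \ref{lemdeg} and Theorem A, both $D^{\bn}_{r,s}$ and $Z^{\bn}_{r,s}$ are polynomials in $s$ with leading term $(2\pi is)^w$. They have the same zeros, and the second has $w$ distinct zeros. So they coincide, and (a) follows by continuity.
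\end{proof}

\begin{lemma}\label{lemdef}
Fix any $(r,s,\tau)$ and let $m=\dim V$. Then $T(r+X,s+Y;\tau)$ has no Taylor terms of degree less than $m$. Its part of degree $m$ vanishes at $(X,Y)$ if and only if there are $0\ne y\in V$ and an admissible $\tilde y$ satisfying \eqref{uni}.
\end{lemma}

\begin{proof}
We may work in $U$. Along the line $(r+\epsilon X,s+\epsilon Y)$ write $\mathcal M=\mathcal M_0+\epsilon\mathcal M_1+\cdots$. As $\mathcal M_0$ has corank $m$, we have $\det\mathcal M=O(\epsilon^m)$. The coefficient of $\epsilon^m$ is a nonzero multiple of the determinant of the map $\ker\mathcal M_0\to\operatorname{coker}\mathcal M_0$ induced by $\mathcal M_1$. It vanishes if and only if
\begin{equation}\label{second}
\mathcal M(c+\epsilon c')=O(\epsilon^2)\quad\text{for some vectors $c\neq0$ and $c'$.}
\end{equation}
If \eqref{second} holds, then by \eqref{def1} and \eqref{def2} the functions $y=y_c|_{\epsilon=0}$ and $\tilde y=\frac1{2\pi i}\partial_\epsilon y_{c+\epsilon c'}|_{\epsilon=0}$ are as required.

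Conversely, let $y$ and $\tilde y$ be given, with $y=y_c|_{\epsilon=0}$ and $\mathcal M_0c=0$. Differentiating the transformation laws of $y_c$ shows that $(\dagger)$ applies to $2\pi i\tilde y-\partial_\epsilon y_c|_{\epsilon=0}$. So $2\pi i\tilde y=\partial_\epsilon y_{c+\epsilon c'}|_{\epsilon=0}$ for some $c'$. Now \eqref{def1} and \eqref{def2} give \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(c)]
By Lemmas \ref{lemV}(b) and \ref{lemdef}, the expansion holds with some homogeneous $C_k$ of degree $m_k$. If $(k,-X/Y)$ is the monodromy data of some H$(\bn,B,\tau)$, then $C_k(X,Y;\tau)=0$ by (iii) and Lemma \ref{lemdef}.

Suppose conversely that $C_k(X,Y;\tau)=0$ with $(X,Y)\ne(0,0)$, and take $y,\tilde y$ from Lemma \ref{lemdef}. We have $\check y=\varepsilon y$ with $\varepsilon=\pm1$. The function $-\varepsilon\tilde y(-z)$ also satisfies \eqref{uni}, so after averaging we may assume that $\tilde y$ has parity $-\varepsilon$. If $\tilde y(z+\omega_l)=\chi(\omega_l)(\tilde y(z)+\lambda_ly(z))$, then $y$ and $\tilde y-\frac12\lambda_ly$ have opposite parities at $p_l$. So one of them has the form $y^-$ and the other has the form $y^+$.

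By (iv), the elliptic function $W(y,\tilde y)$ has no poles. It is nonzero, because \eqref{uni} excludes $\tilde y\in\C y$. Thus it is a nonzero constant, and the two germs above have orders exactly $-n_l$ and $n_l+1$. It follows that $y''/y=\tilde y''/\tilde y$ is an even elliptic function, holomorphic outside $\frac12\Lambda_\tau$, with principal part $n_l(n_l+1)t^{-2}$ at $p_l$. So $y$ and $\tilde y$ solve H$(\bn,B,\tau)$ for some $B$, and the monodromy data is $(k,-X/Y)$.

Finally, this $B$ is an eigenvalue of $L$ on $V$, and it determines $X/Y$. Hence $C_k$ vanishes on only finitely many lines, and $C_k(\cdot,\cdot;\tau)\not\equiv0$.
\end{proof}

\section{Theta series and asymptotics at the cusps}\label{s3}

For a polynomial $R$, define a function of $(\alpha,s)$ by
\begin{equation}\label{TR}
T_R=\sum_{x\in\frac12+\Z}R(x+s)q^{x^2/2}e^{2\pi ix(\alpha-\frac12)}=e^{-\pi i\tau s^2-2\pi is(r-\frac12)}\,\Theta_{r,s}[R].
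\end{equation}
In particular $T_1=\theta(\alpha)$. The idea of this section is that the multiplicities $m_k$ alone determine the pre-modular form. We write $x_+=\max(x,0)$.

\begin{lemma}\label{lemrig}
Let $R(x)$ be a polynomial whose coefficients are holomorphic in $q^{1/2}$ on the unit disc. Suppose that $\Theta_{r,s}[R]$ vanishes to order at least $m_k$ at $(r_k,s_k)$ for all $k$ and $\tau$. Then $P_{\bm}$ divides $R_0:=R|_{q=0}$. Moreover $\deg P_{\bm}=w$.
\end{lemma}

\begin{proof}
Let $(s,m,m')$ be $(0,m_0,m_1)$ or $(\frac12,m_2,m_3)$. At fixed $\alpha$ we have $\partial_s^jT_R=T_{R^{(j)}}$. So $r\mapsto\Theta_{r,s}[R^{(j)}]$ vanishes to order at least $(m-j)_+$ at $r=0$, and to order at least $(m'-j)_+$ at $r=\frac12$. The same is true of each coefficient of its expansion in powers of $q$.

Fix $x_0\in s+\frac12+\Z$. The coefficient of $q^{x_0^2/2}$ involves only the exponentials $e^{2\pi ixr}$ with $|x|\le|x_0|$, and $e^{2\pi ix_0r}$ occurs in it with the factor $e^{-\pi ix_0}R_0^{(j)}(x_0)$. This coefficient is $e^{-2\pi i|x_0|r}$ times a polynomial in $e^{2\pi ir}$ of degree at most $2|x_0|$. Hence it vanishes identically, and $R_0^{(j)}(x_0)=0$, whenever
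\[(m-j)_++(m'-j)_+>2|x_0|.\]
The left side equals $\max\{m+m'-2j,\ \max(m,m')-j,\ 0\}$. Also $x_0\in\frac{m+m'}2+\Z$ by \eqref{m}. So the inequality holds exactly when
\[0\le j<\Big(\frac{m+m'}2-|x_0|\Big)_++\Big(\frac{|m-m'|}2-|x_0|\Big)_+.\]
The right side is the multiplicity of $x_0$ as a root of $P_{\bm}$, which proves the divisibility. Since $\deg G_j=\lfloor j^2/4\rfloor$, \eqref{m} gives $\deg P_{\bm}=\frac12(\sum m_k^2-1)=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) Regard $T$ as an entire function of $(\alpha,s)$. By Lemma \ref{lemdeg} it is a polynomial in $s$ with leading term $(2\pi is)^w\theta(\alpha)$. The periodicity of $Z^{\bn}_{r,s}$ gives
\[T(\alpha+1,s)=-T(\alpha,s),\qquad T(\alpha+\tau,s+1)=-e^{-\pi i\tau-2\pi i\alpha}T(\alpha,s).\]
By the first relation,
\[T=(2\pi i)^w\sum_{x\in\frac12+\Z}P_x(s)q^{x^2/2}e^{2\pi ix(\alpha-\frac12)}\]
with monic polynomials $P_x$ of degree $w$. By the second, $P_{x+1}(s)=P_x(s+1)$. So $P_x(s)=\mathcal P(x+s)$ for a single polynomial $\mathcal P$. Thus $T=(2\pi i)^wT_{\mathcal P}$, which is the stated formula. Moreover
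\[(2\pi i)^w\mathcal P(s+\tfrac12)=q^{-1/8}\int_i^{i+1}T(\alpha,s)e^{-\pi i(\alpha-\frac12)}d\alpha.\]
For $\alpha$ on this segment, the functions $q^{-1/8}\theta(\alpha)$, $Z_{r,s}$, $\wp(\alpha)$, $\wp'(\alpha)$ and $e_k$ are holomorphic in $q^{1/2}$ near $0$. By Theorem A, so are the coefficients of $\mathcal P$. Since they are also holomorphic on $\HH$, they are holomorphic in $q^{1/2}$ on the unit disc.

Theorem \ref{thm1}(c) and Lemma \ref{lemrig} now give $\mathcal P|_{q=0}=P_{\bm}$. Suppose that a different monic polynomial of degree $w$ had the same vanishing property. Divide the difference by the highest possible power of $q^{1/2}$. The result $R$ satisfies the hypothesis of Lemma \ref{lemrig}, while $R_0\ne0$ and $\deg R_0<w$. This is impossible.

(b) By \eqref{m} and the uniqueness in (a), $\bm$ determines $Z^{\bn}_{r,s}$. By Theorem \ref{thm1}(c), $Z^{\bn}_{r,s}$ determines $\bm$.

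(c) If $0<s<1$, the term $x=s-\frac12$ has the lowest power of $q$ in both theta series. This gives the limit, and all roots of $P_{\bm}$ lie in $\frac12\Z$.

Now let $(s,m,m')$ be as in the proof of Lemma \ref{lemrig}, and put $x_*=(m+m')/2$. Note that $P_{\bm}(x_*)\ne0$. Each coefficient of the $q$-expansion of $\Theta_{r,s}[\mathcal P]$ has at least $2x_*$ zeros at $r=0,\frac12$, counted with multiplicity. The coefficients preceding $q^{x_*^2/2}$ involve only $|x|<x_*$, so they vanish identically. The coefficient of $q^{x_*^2/2}$ involves only $|x|\le x_*$, so it is a constant multiple of $\sin^m(\pi r)\cos^{m'}(\pi r)$. Comparing the terms in $e^{2\pi ix_*r}$ gives
\begin{equation}\label{lead}
\Theta_{r,s}[\mathcal P]=q^{x_*^2/2}\Big((-i)^{m'}2^{m+m'}P_{\bm}(x_*)\sin^m(\pi r)\cos^{m'}(\pi r)+O(q^{1/2})\Big).
\end{equation}
It remains to divide by $\Theta_{r,0}[1]=2q^{1/8}(\sin\pi r+O(q))$ or by $\Theta_{r,1/2}[1]=1+O(q^{1/2})$.
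\end{proof}

\section{Application to finite monodromy}\label{s4}

We need the simple zero property of Chen and Lin \cite[Theorem 1.7]{CL1}. The determinant yields a short proof.

\begin{lemma}\label{lemsimple}
For $(r,s)\in\R^2\setminus\frac12\Z^2$, all zeros of $Z^{\bn}_{r,s}$ in $\HH$ are simple.
\end{lemma}

\begin{proof}
Suppose $\tau_0$ is a multiple zero. Here $\alpha\notin\Lambda_\tau$, so $\ker M\cong V$ and $M(\tau_0)$ has corank one. A suitable column $c(\tau)$ of the adjugate matrix therefore satisfies $c(\tau_0)\ne0$ and $Mc=O((\tau-\tau_0)^2)$. Put $y=\sum c_{l,j}\Phi^{(j)}(z-p_l)$, and let a dot denote $\partial_\tau$ at $\tau_0$. By (i), both $y$ and $\dot y+\dot p_ky'$ lie in $\mathcal A_k$ at $\tau_0$.

The function $\xi=\theta'/(2\pi i\theta)$ satisfies $\xi(z+1)=\xi(z)$ and $\xi(z+\tau)=\xi(z)-1$. Differentiating \eqref{mult} shows that $h=\dot y-\xi y'$ satisfies \eqref{mult}, so $h\check y$ is elliptic. Write
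\[h=(\dot y+\dot p_ky')-(\xi+\dot p_k)y'.\]
The function $\xi+\dot p_k$ is odd in $t=z-p_k$. It is holomorphic at $p_k$ for $k\neq0$, and has principal part $1/(2\pi it)$ for $k=0$. Hence $h\in\mathcal A_k$ for $k\ne0$, and $h+y'/(2\pi iz)\in\mathcal A_0$. By (ii) and the residue theorem, $y'\check y/z$ has zero residue at $0$. But by \eqref{refl} and (iv) this residue is $\pm(2n_0+1)a(0)b(0)$, which is nonzero by Lemma \ref{lemV}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\mathcal Q(N)$ be the set of the $\Psi(N)$ points of exact order $N$ in $\R^2/\Z^2$. The monodromy group has order $N$ exactly when Case (a) occurs with $(r,s)\in\mathcal Q(N)$. Following Dahmen's approach for the Lam\'e equation (see \cite{CKL3}), consider
\[F^{\bn}(\tau)=\prod_{(r,s)\in\mathcal Q(N)}Z^{\bn}_{r,s}(\tau).\]
By \eqref{mod} and Theorem \ref{thm2}(c), this is a nonzero modular form of weight $w\Psi(N)$ for $\Gamma(2)$. By Theorem \ref{thm1}(b) and Lemma \ref{lemsimple}, its order at $\tau\in\HH$ is twice the number of $B$ for which the monodromy group has order $N$. The factor two comes from the pairs $\pm(r,s)$. The group $\Gamma(2)/\{\pm I\}$ acts freely on $\HH$, so the valence formula reads
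\[2\mathcal L_{\bn}(N)+(\text{sum of the orders at the three cusps})=\tfrac12w\Psi(N).\]

The set $\mathcal Q(N)$ has $\phi(N)$ points with $s=0$ and $2\phi(N/2)$ points with $s=\frac12$. All of them have $r\notin\frac12\Z$, because $N\ge3$. By Theorem \ref{thm2}(c), the order of $F^{\bn}$ at $\infty$ in the local parameter $q^{1/2}$ is
\[\phi(N)\frac{(m_0+m_1)^2-1}4+2\phi(N/2)\frac{(m_2+m_3)^2}4.\]
By \eqref{mod}, the orders at the other two cusps are obtained by permuting $m_1,m_2,m_3$ cyclically. This proves the first formula.

The number of orbits with projective monodromy group of order $N$ is $\mathcal L_{\bn}(N)+\mathcal L_{\bn}(2N)$ for odd $N$, and $\mathcal L_{\bn}(2N)$ for even $N$. In both cases the first formula gives
\[w\Psi(N)-\frac{\phi(N)}4\Big(\sum_{0\le k<l\le3}(m_k+m_l)^2-3\Big).\]
The sum equals $2\sum m_k^2+(\sum m_k)^2=2(2w+1)+(2g+1)^2$, and the second formula follows.
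\end{proof}

\section{Application to the mean field equation}\label{s5}

By \cite[Theorem 3.1]{CKL2}, $\nu(\tau)$ is the number of $B$ for which H$(\bn,B,\tau)$ has monodromy data $(r,s)\in\R^2\setminus\frac12\Z^2$. Fix $\tau$, and call a zero of $T$ on $\R^2/\Z^2$ \emph{nontrivial} if it is not in $\frac12\Z^2$. By Theorem \ref{thm1}(b), there are exactly $2\nu(\tau)$ nontrivial zeros. The next lemma extends the key inequality of \cite{CL2} to four sources.

\begin{lemma}\label{lemsign}
At a nontrivial zero, $\im(\overline{T_r}\,T_s)<0$. So this zero of the map $T:\R^2\to\C$ is nondegenerate and has index $-1$.
\end{lemma}

\begin{proof}
Let $y$ span $V$. Let $\mathcal D$ be a period parallelogram whose boundary avoids $\frac12\Lambda_\tau$. By (ii), $y^2$ and $y\check y$ have meromorphic primitives $F$ and $H$ on $\C$. Write $H(z+\omega_j)=H(z)+\Pi_j$ and $F(z+\omega_j)=\chi(\omega_j)^2F(z)+c_j$ for $j=1,2$. The two translations commute, so $(\chi(1)^2-1)c_2=(\chi(\tau)^2-1)c_1$. Since $\chi^2\ne1$, we can add a constant to $F$ so that $c_1=c_2=0$.

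Consider the form $\Omega=\overline F\,dF+\overline{\check F}\,d\check F-2\overline H\,dH$. It satisfies
\[d\Omega=\big(|y|^2-|\check y|^2\big)^2\,d\bar z\wedge dz.\]
Since $|\chi|=1$, the first two terms of $\Omega$ are doubly periodic, and hence $\int_{\partial\mathcal D}\Omega=-4i\im(\overline{\Pi_1}\Pi_2)$. By \eqref{refl}, near each $p_k$ the function
\[|y|^2-|\check y|^2=4\operatorname{Re}\big(y^-\overline{y^+}\big)\]
is bounded.

Apply Stokes' theorem to $\mathcal D$ with discs of radius $\epsilon$ around the four points of $\frac12\Lambda_\tau$ removed. For $f=\sum f_jt^j$ we have $\int_{|t|=\epsilon}\overline f\,df=2\pi i\sum j|f_j|^2\epsilon^{2j}$. So the total contribution of the circles is a Laurent series in $\epsilon^2$ without constant term. It has a finite limit as $\epsilon\to0$, because $d\Omega$ is bounded. That limit must be $0$. Therefore
\begin{equation}\label{ineq}
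-2\im(\overline{\Pi_1}\Pi_2)=\int_{\mathcal D}\big(|y|^2-|\check y|^2\big)^2>0,
\end{equation}
where the inequality is strict because $y/\check y$ is a nonconstant meromorphic function.

Now let $(X,Y)\in\C^2$ satisfy $XT_r+YT_s=0$. Lemma \ref{lemdef} provides an admissible $\tilde y$ satisfying \eqref{uni}. The product $\tilde y\check y$ has no residues, and its increments along $1$ and $\tau$ are $-Yy\check y$ and $Xy\check y$. Integrating it over $\partial\mathcal D$ gives $X\Pi_1+Y\Pi_2=0$. Since $(\Pi_1,\Pi_2)\neq(0,0)$, it follows that $(T_r,T_s)$ is a nonzero multiple of $(\Pi_1,\Pi_2)$. Then \eqref{ineq} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The zero set of $T$ in $\R^2/\Z^2$ is compact and real analytic, so it has finitely many components. Nontrivial zeros are isolated by Lemma \ref{lemsign}. Hence the zero set is finite. Since $T$ has the same factors of automorphy as $\theta(r+s\tau)$, the indices of its zeros add up to $1$.

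We compute the index at $(r_k,s_k)$. A real rotation of $(X,Y)$ preserves indices, and acts on $\mathcal C$ preserving each half plane. So we may assume that $C_k$ is a nonzero multiple of $\prod_{j=1}^{m_k}(X+\mathcal C_jY)$. By the Weierstrass preparation theorem, $T$ is locally a unit times $\prod_j(X-X_j(Y))$, and the roots can be numbered so that $X_j(Y)/Y\to-\mathcal C_j$ as $Y\to0$.

For small $\epsilon>0$ no $X_j(\epsilon)$ is real. Let $b_k$ of them lie in the upper half plane. By \eqref{mod} with $\gamma=-I$, the roots at $Y=-\epsilon$ are the $-X_j(\epsilon)$. Consider the rectangle $|X|\le\delta$, $|Y|\le\epsilon$ with $\epsilon\ll\delta\ll1$. Along each horizontal side of its boundary the argument of $T$ changes by $\pi(m_k-2b_k)+o(1)$, and along each vertical side by $o(1)$. So the index is $m_k-2b_k$. Adding all indices gives
\[1=-2\nu(\tau)+\sum_k(m_k-2b_k),\qquad\text{that is,}\qquad\nu(\tau)=g-\sum_kb_k.\]
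A root with $\im\mathcal C_j<0$ is counted in $b_k$, and a root with $\im\mathcal C_j>0$ is not. Hence $\nu_-\le\sum b_k\le\nu_-+\nu_0$, which proves the inequalities.

It remains to show that $\nu_0(\tau)=0$ almost everywhere. Outside a discrete set of $\tau$, the distinct roots of $C_k$ are locally holomorphic functions of $\tau$ with values in $\C\cup\{\infty\}$. So it suffices to show that $C_k(X,Y;\cdot)\not\equiv0$ for each fixed $(X,Y)\ne(0,0)$. For $Y=0$ this follows from \eqref{lead}. For $Y\ne0$, expand $T=(2\pi i)^wT_{\mathcal P}$ in the coordinates $(\alpha,s)$:
\[C_k(X,Y;\tau)=\sum_{j=0}^{m_k}\gamma_j(\tau)(X+Y\tau)^{m_k-j}Y^j.\]
By \eqref{TR}, $\gamma_j(\tau+8)=\gamma_j(\tau)$. If this sum vanished for all $\tau$, then replacing $\tau$ by $\tau+8l$ for all $l\in\Z$ would give $\gamma_j=0$ for every $j$. This contradicts Theorem \ref{thm1}(c).
\end{proof}

\end{document}
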